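# Upper and lower functions for all i.i.d. Dirichlet series with abscissa 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(\sigma)=\sum X_nn^{-\sigma}$ have i.i.d. real coefficients and abscissa of convergence $1/2$. With no further assumption, we give an exact test deciding which monotone boundaries the normalised series crosses infinitely often as $\sigma\downarrow1/2$. The normalisation is $\|X_1\|_{1/\sigma}/\sqrt{2\sigma-1}$. We deduce a necessary and sufficient condition for the law of the iterated logarithm, and an integral test valid for every law of finite variance and many of infinite variance. We also find the exact moment condition under which the standard deviation can serve as the normalisation in that test.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. real random variables, not almost surely zero, and let $F(\sigma)=\sum_{n\ge1}X_nn^{-\sigma}$. Our only standing assumption is
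$$EX=0,\qquad E|X|^p<\infty\quad\text{for all }0<p<2.\tag{H}$$
By the Borel–Cantelli lemma and the Marcinkiewicz–Zygmund theorem, (H) is equivalent to almost sure convergence of $F(\sigma)$ for every $\sigma>1/2$. We write $\log_k$ for the $k$-fold iterated logarithm.

### Known results

Aymone, Frómeta and Misturini [1] proved for random signs the law of the iterated logarithm (LIL)
$$\limsup_{\sigma\downarrow1/2}\frac{F(\sigma)}{\sqrt{2\,EF(\sigma)^2\,\log_2EF(\sigma)^2}}=1\quad\text{a.s.}$$
Buraczewski, Dong, Iksanov and Marynych [2] extended it to all centred laws of finite variance and to weights $(\log n)^\alpha$, $\alpha>-1/2$. Gao and Xia obtained a functional LIL (see the accounts in [3, 4]). Iksanov and Kostohryz [3] treated general weights.

Zhang [4] proved a strong invariance principle. For the standardised series, his error is $o(\sqrt{\log_2(1/s)})$ under finite variance, where $s=2\sigma-1$. It is a positive power of $s$ if
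$$E\big[X^2\log^{1+\varepsilon}(e+|X|)\big]<\infty\quad\text{for some }\varepsilon>0.\tag{Z}$$

All these results assume finite variance. A result of Zhao and Huang, described in [3], concerns symmetric stable coefficients, for which the abscissa exceeds $1/2$.

### Results

For $0<s\le1/2$ put
$$\sigma=\frac{1+s}2,\quad p=p(s)=\frac1\sigma,\quad D(s)=F(\sigma),\quad M(s)=(E|X|^p)^{1/p},\quad V(s)=\frac{M(s)^2}{s}.$$
The *Jensen gap* of a function $h$ on $[a,b]$ is
$$J_h(a,b)=\frac{h(a)+h(b)}2-h\Big(\frac{a+b}2\Big).$$
Let $f=\log V$. Define two decreasing sequences by $s_1=r_1=1/2$ and
$$J_f(s_{j+1},s_j)=1,\qquad J_f(r_{k+1},r_k)=\frac1{\log(k+2)}.$$
Section 2 shows that they are well defined and tend to $0$. They depend only on the absolute moments of $X$. Put $p_j=p(s_j)$, call $I_j=(s_{j+1},s_j]$ the $j$th *block*, and let $K(s)=j$ for $s\in I_j$.

A *boundary function* is a nonincreasing function $\varphi:(0,1/2]\to[1,\infty)$. Only its values near $0$ matter. The abbreviation "i.o." means "for arbitrarily small $s$". Let $\Psi(u)=P(\mathcal N(0,1)>u)$.

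**Theorem 1.** *Assume (H). For a boundary function $\varphi$, put*
$$\Sigma_1=\sum_k\Psi(\varphi(r_k)),\qquad \Sigma_2=\sum_j s_j\,\varphi(s_j)^{-p_j}.$$
*Then $P(|D|>\sqrt V\varphi\text{ i.o.})$ is $0$ if $\Sigma_1+\Sigma_2<\infty$, and is $1$ otherwise. More precisely, almost surely:*

*(a) if $\Sigma_1+\Sigma_2<\infty$, then $|D(s)|\le\sqrt{V(s)}\,\varphi(s)$ for all small $s$;*

*(b) if $\Sigma_1=\infty$ and $\Sigma_2<\infty$, then $D>\sqrt V\varphi$ i.o. and $D<-\sqrt V\varphi$ i.o.;*

*(c) if $\Sigma_2=\infty$, then $\limsup_{s\downarrow0}|D(s)|/(\sqrt{V(s)}\,\varphi(s))=\infty$.*

The series $\Sigma_1$ accounts for Gaussian fluctuations, and $\Sigma_2$ for single large coefficients. Under a moment condition much weaker than finite variance, the test takes a form that does not depend on the law.

**Corollary 2 (integral test).** *Suppose also that $E[X^2/\log^A(e+|X|)]<\infty$ for some $A\ge0$. For every boundary function $\varphi$,*
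$$P(D>\sqrt V\varphi\text{ i.o.})=0\text{ or }1\quad\text{according as}\quad\int_0^{1/2}e^{-\varphi(s)^2/2}\,\frac{ds}s<\infty\text{ or }=\infty.$$
*The same holds for $|D|$.*

**Corollary 3 (variance normalisation).** *Suppose $EX^2=1$. Corollary 2 remains true for all boundary functions with $V(s)$ replaced by $ED(s)^2=\zeta(1+s)$ if and only if*
$$E[X^2;|X|>x]=O(1/\log_3x)\qquad(x\to\infty).$$

For random signs, for example, this sharpens the theorem of [1] to
$$\limsup_{\sigma\downarrow1/2}\frac{F(\sigma)^2/\zeta(2\sigma)-2\log_2\zeta(2\sigma)}{\log_3\zeta(2\sigma)}=2\quad\text{a.s.}$$
The corresponding constant for simple random walk is $3$.

**Corollary 4 (LIL for all laws).** *Assume (H). If $\sum_{j\ge2}s_j/\log j<\infty$, then*
$$\limsup_{s\downarrow0}\frac{\pm D(s)}{\sqrt{2V(s)\log K(s)}}=1\quad\text{a.s.}$$
*Otherwise $\limsup_{s\downarrow0}|D(s)|/\sqrt{V(s)\log K(s)}=\infty$ a.s.*

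An example in Section 7 shows that both cases occur.

### What is new

To my knowledge, Theorem 1 and Corollaries 3 and 4 are new, and no LIL was previously known for a law of infinite variance satisfying (H). I know of no earlier statement of Corollary 2 either. In the special case (Z), however, it can also be deduced by combining [4] with the test for stationary Gaussian processes in [9]. Weighted series and functional laws are not considered here.

Truncation, Sakhanenko's coupling and Abel summation are also used in [4]. The use of truncated variances in integral tests goes back to Feller [8], and the spacing $1/\log k$ to Erdős [7]. The new ingredients are a truncation adapted to the function $p\mapsto\|X\|_p$, the use of Jensen gaps as a clock, and a splitting into even and odd indices. The splitting shows that the coupling is accurate wherever the Gaussian series is large.

## 2. Preliminaries

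Constants $c,C>0$ may depend on the law of $X$ and on $\varphi$. For $u\ge1$ we use $\Psi(u)\asymp u^{-1}e^{-u^2/2}$ and $\Psi(u+a/u)\asymp\Psi(u)$, where $a\in\mathbb R$ is fixed. Let $U$ be the stationary Ornstein–Uhlenbeck process with covariance $e^{-|t-t'|}$. We quote three results.

**Sakhanenko's theorem** ([5]; see [4, Lemma 3.1]). Independent centred variables $y_1,\dots,y_n$ with finite third moments can be coupled with independent centred Gaussians $\gamma_i$ of the same variances so that, for all $x>0$,
$$P\Big(\max_{m\le n}\Big|\sum_{i\le m}(y_i-\gamma_i)\Big|>x\Big)\le Cx^{-3}\sum_{i\le n}E|y_i|^3.$$
Here $C$ is absolute.

**Slepian's inequality** [6]. Let $(\xi_i)$ and $(\eta_i)$ be centred Gaussian vectors with unit variances and $E\xi_i\xi_j\le E\eta_i\eta_j$. Then $P(\exists i:\xi_i>u_i)\ge P(\exists i:\eta_i>u_i)$ for all real $u_i$.

**Kolmogorov's test** [10]. If $v\ge1$ is continuous and nondecreasing and $\int^\infty v(t)e^{-v(t)^2/2}dt=\infty$, then a.s. $U(t)>v(t)$ for arbitrarily large $t$.

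### Jensen gaps

For $h\in C^2$,
$$J_h(a,b)=\frac12\int_a^b\min(x-a,b-x)\,h''(x)\,dx.\tag{1}$$
If $h$ is convex, the gap is therefore nonnegative and superadditive:
$$J_h(a,c)\ge J_h(a,b)+J_h(b,c)\qquad(a\le b\le c).\tag{2}$$

The function $\Lambda(p)=\log E|X|^p$ is smooth and convex on $(0,2)$. Since $f(s)=(1+s)\Lambda(p(s))-\log s$,
$$f''(s)=\frac{4\Lambda''(p(s))}{(1+s)^3}+\frac1{s^2}.\tag{3}$$
Thus $f$ is strictly convex. It is decreasing and tends to infinity at $0$, because $M$ is nonincreasing and $M\ge E|X|>0$. Also
$$J_f(a,b)\ge J_{-\log}(a,b)=\log\cosh\big(\tfrac12\log(b/a)\big).\tag{4}$$
So $J_f(a,b)$ increases continuously and strictly from $0$ to $\infty$ as $a$ decreases from $b$ to $0$. Hence $s_j$ and $r_k$ are well defined. They tend to $0$ by (2).

Since $1/\log(k+2)<1$, induction gives $r_k\ge s_k$, and each interval $(r_{k+1},r_k]$ meets at most two blocks. By (2), a block contains at most $1+\log(k+2)$ of the points $r_1,\dots,r_k$. Consequently
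$$\frac{k}{1+\log(k+2)}\le K(r_k)\le k.\tag{5}$$
We shall also use $p+ps=2$ and $s\le s^{p/2}\le2s$.

## 3. Two Gaussian lemmas

Let $G(s)=\sum g_nn^{-\sigma}$, where the $g_n$ are independent centred Gaussians. Suppose $0<W(s):=EG(s)^2<\infty$ for all $s\in(0,1/2]$. The series converges a.s. at every rational $s$, hence locally uniformly. The function $\log W$ is smooth and convex, and $\xi=G/\sqrt W$ satisfies
$$E\xi(a)\xi(b)=\frac{W((a+b)/2)}{\sqrt{W(a)W(b)}}=\exp\big(-J_{\log W}(a,b)\big).\tag{6}$$

**Lemma 5.** *There is an absolute constant $C$ such that, for $u\ge1$,*
$$P\Big(\sup_{[a,b]}|\xi|>u\Big)\le C\big(1+u^2J_{\log W}(a,b)\big)\Psi(u).$$

*Proof.* Put $T(s)=J_{\log W}(a,s)$. By (2) and (6), $E\xi(s)\xi(t)\ge e^{-|T(s)-T(t)|}$. Slepian's inequality gives
$$P\Big(\sup_{[a,b]}\xi>u\Big)\le P\Big(\sup_{[0,T(b)]}U>u\Big).$$
Write $U(t)=e^{-t}B(e^{2t})$ with $B$ a Brownian motion, and let $\delta=u^{-2}$. By the reflection principle,
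$$P\Big(\sup_{[0,\delta]}U>u\Big)\le P\Big(\sup_{[0,e^{2\delta}]}B>u\Big)=2\Psi(ue^{-\delta})\le C\Psi(u).$$
Cover $[0,T(b)]$ by intervals of length $\delta$, and use stationarity and symmetry. ∎

Put $T_k=\frac12\sum_{1\le i<k}1/\log(i+2)$.

**Lemma 6.** *Let $v_k\ge\sqrt{\log k}$ be eventually nondecreasing, with $\sum\Psi(v_k)=\infty$. Then a.s. there are infinitely many $k$ such that $v_k\le2\sqrt{\log k}$ and $U(T_k)>v_k$.*

*Proof.* By Borel–Cantelli, a.s. $U(T_k)\le2\sqrt{\log k}$ for large $k$. It therefore suffices to show that $U(T_k)>v_k^*:=\min(v_k,2\sqrt{\log k})$ infinitely often.

For large $t$, let $v(t)$ be the linear interpolation with $v(T_{k-1})=v_k^*$. The integral of $ve^{-v^2/2}$ over $[T_{k-1},T_k]$ is at least $c\Psi(v^*_{k+1})$, so Kolmogorov's test applies. For each large $m$, the stopping time $\tau=\inf\{t\ge T_m:U(t)\ge v(t)\}$ is thus a.s. finite.

Suppose $\tau\in[T_{k-1},T_k)$. Then $U(\tau)\ge v_k^*$ and $\delta:=T_k-\tau\le1/(2\log(k+1))$. Given the past at time $\tau$, the variable $U(T_k)$ is normal with mean $e^{-\delta}U(\tau)$ and variance $1-e^{-2\delta}$. It exceeds $v_k^*$ with conditional probability at least
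$$\Psi\big(v_k^*\sqrt{\tanh(\delta/2)}\big)\ge\Psi(1).$$
As $m$ is arbitrary, $U(T_k)>v_k^*$ infinitely often with probability at least $\Psi(1)$. The tail $\sigma$-field of $U$ is trivial, by Blumenthal's law and the representation $U(t)=e^tB(e^{-2t})$. So this probability is $1$. ∎

## 4. The coupling

In Sections 4 and 5 we assume $\Sigma_2<\infty$. Define $\psi_j=\min_{i\le j}2^{j-i}\varphi(s_i)$. Then
$$1\le\psi_j\le\psi_{j+1}\le2\psi_j,\qquad \psi_j\le\varphi\ \text{ on }I_j.$$
Moreover $s_j\psi_j^{-p_j}\le\sum_{i\le j}2^{i-j}s_i\varphi(s_i)^{-p_i}$. The nonincreasing sequence $s_j\psi_j^{-p_j}$ is therefore summable, and
$$\sum_js_j\psi_j^{-p_j}<\infty,\qquad s_j\le C\psi_j^2/j.\tag{7}$$

**Proposition 7.** *One can construct $(X_n)$ together with independent centred Gaussians $(g_n)$ and nonnegative variables $Z_{j,\epsilon}$, where $j\ge1$ and $\epsilon\in\{0,1\}$, so that the following holds. Put*
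$$G_\epsilon(s)=\sum_{n\equiv\epsilon\ (\mathrm{mod}\ 2)}g_nn^{-\sigma},\qquad W_\epsilon(s)=EG_\epsilon(s)^2.$$
*The two pairs $(G_\epsilon,(Z_{j,\epsilon})_j)$, $\epsilon=0,1$, are independent, and $\sum_jZ_{j,\epsilon}^4<\infty$ a.s. There is an a.s. finite $R$ such that, for all $j$ and $s\in I_j$,*
$$\frac{|D(s)-G_0(s)-G_1(s)|}{\sqrt{V(s)}}\le\psi_j(Z_{j,0}+Z_{j,1})+R\sqrt s.\tag{8}$$
*For large $j$ and $s\in\overline{I_j}$,*
$$\big|\log\big(2W_\epsilon(s)/V(s)\big)\big|\le Cs\log(\psi_j/s).\tag{9}$$

*Proof.* **Step 1: truncation levels.** The strictly convex function $\ell_n(s)=f(s)+(1+s)\log n$ has the same Jensen gaps as $f$. Its minimiser $z_n\in(0,1/2]$ is nonincreasing in $n$ and tends to $0$. Put
$$m(n)=K(z_n),\qquad a_n=e^{\ell_n(z_n)/2}=\min_{0<s\le1/2}\sqrt{V(s)}\,n^{\sigma},\qquad c_n=\psi_{m(n)}a_n.$$
Then $c_n/\sqrt n$ is nondecreasing.

A monotone function with Jensen gap $1$ on an interval changes by at least $2$ across it. If $s\in I_j$, at least $|j-m(n)|-1$ whole blocks lie between $s$ and $z_n$. Hence $\ell_n(s)\ge\ell_n(z_n)+2(|j-m(n)|-1)$. With $\theta=2/e<1$, this gives
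$$c_nn^{-\sigma}\le e\,\theta^{|j-m(n)|}\,\psi_j\sqrt{V(s)}\qquad(s\in I_j).\tag{10}$$

On $\overline{I_{m(n)}}$, the chord of $\ell_n$ minus $\ell_n$ is nonnegative and concave, and equals $1$ at the midpoint. It is therefore at most $2$. So $\ell_n(z_n)\ge\ell_n(s_i)-2$ for some $i\in\{m(n),m(n)+1\}$, and for this $i$,
$$c_n\ge(2e)^{-1}\psi_i\sqrt{V(s_i)}\;n^{1/p_i}.$$
Let $N=\min\{n\ge1:|X|\le c_n\}$. Applying the last inequality with $n=N-1$ when $N>1$ gives
$$N-1\le\sum_i\bigg(\frac{2e|X|}{\psi_i\sqrt{V(s_i)}}\bigg)^{p_i}.$$
Hence $EN\le1+C\sum_is_i^{p_i/2}\psi_i^{-p_i}<\infty$, by (7).

**Step 2: moments.** Let $Y_n=X_n\mathbf 1\{|X_n|\le c_n\}$. Since $\sum P(X_n\ne Y_n)=EN-1$, a.s. $X_n=Y_n$ for all large $n$. By $EX=0$, $\sigma\le3/4$ and Hölder's inequality,
$$\sum_n|EY_n|n^{-\sigma}\le E\Big[|X|\sum_{n<N}n^{-\sigma}\Big]\le4E[|X|N^{1-\sigma}]\le4M(s)(EN)^{1-\sigma}\le CM(s).\tag{11}$$
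Since $|X|\le c_N$ and $c_n/\sqrt n$ is nondecreasing,
$$\sum_n\frac{E|Y_n|^3}{c_n^3}\le E\sum_{n\ge N}(N/n)^{3/2}\le3EN<\infty.\tag{12}$$

We shall take $Eg_n^2=\operatorname{Var}Y_n$. Comparison with an integral gives
$$\sum_{n\ge N,\ n\equiv\epsilon}n^{-1-s}=(1+O(s))\frac{N^{-s}}{2s},$$
uniformly in $N$. Together with (11), this yields
$$\frac{2W_\epsilon(s)}{V(s)}=(1+O(s))\,Q(s)+O(s),\qquad Q(s):=\frac{E[X^2N^{-s}]}{M(s)^2}.$$
Hölder's inequality gives $E|X|^p\le(E[X^2N^{-s}])^{p/2}(EN)^{ps/2}$, so $Q(s)\ge(EN)^{-s}$.

For the upper bound, let $s\in I_j$ and $b=e\psi_j\sqrt{V(s)}$. By (10), $|X|\le c_N\le bN^\sigma$. Thus $X^2N^{-s}\le|X|^pb^{ps}$, and
$$Q(s)\le(b/M(s))^{ps}\le(e\psi_j/\sqrt s)^{2s}.$$
These bounds show that $W_\epsilon$ is finite, and they prove (9). The estimate extends to $\overline{I_j}$ by continuity.

**Step 3: Gaussian approximation.** The sets $B_{m,\epsilon}=\{n\equiv\epsilon:m(n)=m\}$ are finite. Apply Sakhanenko's theorem to the variables $(Y_n-EY_n)/c_n$ on each of these sets, independently for different sets. Call the resulting Gaussians $g_n/c_n$. The $X_n$ are recovered from their conditional laws given $Y_n$.

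Let $\Delta_{m,\epsilon}$ be the largest absolute partial sum of $(Y_n-EY_n-g_n)/c_n$ along $B_{m,\epsilon}$, or $0$ if the set is empty. Then
$$E\min(\Delta_{m,\epsilon},1)^4=\int_0^14x^3P(\Delta_{m,\epsilon}>x)\,dx\le C\sum_{n\in B_{m,\epsilon}}\frac{E|Y_n|^3}{c_n^3}.$$
By (12), $\sum_m\Delta_{m,\epsilon}^4<\infty$ a.s.

The quantity $\log a_n$ is a minimum of affine functions of $\log n$, so it is concave in $\log n$. Hence $c_nn^{-\sigma}=\psi_ma_nn^{-\sigma}$ is unimodal along $B_{m,\epsilon}$. Abel summation and (10) give, for $s\in I_j$,
$$\Big|\sum_{n\in B_{m,\epsilon}}(Y_n-EY_n-g_n)n^{-\sigma}\Big|\le3\Delta_{m,\epsilon}\max_{n\in B_{m,\epsilon}}c_nn^{-\sigma}\le3e\,\theta^{|j-m|}\Delta_{m,\epsilon}\,\psi_j\sqrt{V(s)}.$$
Set $Z_{j,\epsilon}=3e\sum_m\theta^{|j-m|}\Delta_{m,\epsilon}$. This sequence is a.s. in $\ell^4$, by Young's convolution inequality. The asserted independence holds by construction.

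By (11), the means $EY_n$ and the finitely many terms with $X_n\ne Y_n$ contribute at most $RM(s)=R\sqrt{sV(s)}$ for some a.s. finite $R$. Summing over $m$ and $\epsilon$ proves (8). ∎

## 5. Proof of Theorem 1(a) and (b)

Put $G=G_0+G_1$, $W=W_0+W_1$ and $\xi=G/\sqrt W$. The bound (9) also holds for $|\log(W/V)|$. Call $j$ *low* if $\psi_j\le\log j$, and *high* otherwise.

### High blocks

For large $j$, (9) gives $|\log(W/V)|\le1+\frac14\log\psi_j$ on $\overline{I_j}$. The gap of $\log W$ on this block is therefore at most $3+\frac12\log\psi_j$. By Lemma 5,
$$P\Big(\sup_{I_j}|\xi|>\psi_j^{3/4}\Big)\le C\psi_j^2\exp(-\psi_j^{3/2}/2).$$
This is summable over high $j$. So a.s. $|G|/\sqrt V\le C\psi_j^{7/8}$ on $I_j$ for all large high $j$. By (8),
$$\sup_{I_j}|D|/\sqrt V=o(\psi_j)\quad\text{a.s., as }j\to\infty\text{ through high values.}\tag{13}$$

### Low blocks

For large low $j$, (7) and (9) give
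$$s_j\le\frac{C\log^2j}{j},\qquad |\log(2W_\epsilon/V)|\le j^{-1/2},\quad|\log(W/V)|\le j^{-1/2}\quad\text{on }\overline{I_j}.\tag{14}$$

**Lemma 8.** *Almost surely, every large low $j$ satisfies at least one of the following:*

*(A) $\;|D/\sqrt V-\xi|\le3/\sqrt{\log j}$ on $I_j$;*

*(B) $\;|\xi|\le1.2\sqrt{\log j}$ and $|D|/\sqrt V\le1.2\sqrt{\log j}+\psi_j/20$ on $I_j$.*

*Proof.* Let $S_{j,\epsilon}=\sup_{I_j}|G_\epsilon|/\sqrt V$. For fixed $a>0$, Lemma 5 and (14) give
$$P\big(S_{j,\epsilon}>a\sqrt{\log j}\big)\le j^{-a^2+o(1)}\qquad(j\text{ low}).\tag{15}$$
Thus a.s. $S_{j,\epsilon}\le1.1\sqrt{\log j}$ for both values of $\epsilon$ and all large low $j$. By (14), it follows that
$$|G/\sqrt V-\xi|\le Cj^{-1/2}\sqrt{\log j}\quad\text{on }I_j.\tag{16}$$

Call a low index $j$ *$\epsilon$-bad* if $\psi_jZ_{j,\epsilon}>1/\sqrt{\log j}$. If a large low $j$ is neither $0$-bad nor $1$-bad, then (8), (14) and (16) give (A).

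If $j$ is $\epsilon$-bad, then $Z_{j,\epsilon}^4>(\log j)^{-6}$. Hence a.s.
$$\sum_{j\ \epsilon\text{-bad}}j^{-\delta}<\infty\quad\text{for every }\delta>0.$$
The set of $\epsilon$-bad indices is independent of $G_{1-\epsilon}$. Condition on this set, and apply Borel–Cantelli and (15) with $a=0.05$. We find that a.s. $S_{j,1-\epsilon}\le0.05\sqrt{\log j}$ for all large $\epsilon$-bad $j$. For those $j$ we have $|G|/\sqrt V\le1.15\sqrt{\log j}$ on $I_j$. Now (B) follows from (16) and (8), since $Z_{j,0}+Z_{j,1}\to0$. ∎

### Proof of (a)

Let $v_k=\min(\varphi(r_k),2\sqrt{\log k})$. The sequence $\Psi(v_k)$ is nonincreasing and summable, so it is $O(1/k)$. Hence $v_k\ge1.4\sqrt{\log k}$ for large $k$.

Suppose $k$ is large and $s\in(r_{k+1},r_k]\cap I_j$. By (5), $\log j\sim\log k$, and so
$$\varphi(s)\ge v_k\ge1.3\sqrt{\log j},\qquad 3/\sqrt{\log j}\le7/v_k.\tag{17}$$
If $j$ is low, (14) shows that the gap of $\log W$ on the closure of $(r_{k+1},r_k]\cap I_j$ is at most $2/\log k$. By Lemma 5,
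$$P\Big(\sup_{(r_{k+1},r_k]\cap I_j}|\xi|>v_k-7/v_k\Big)\le C\Psi(v_k).$$
There are at most two such $j$ for each $k$. So a.s. only finitely many of these events occur.

Now let $s\in(r_{k+1},r_k]\cap I_j$ be small. There are three cases.

- If $j$ is high, (13) gives $|D(s)|/\sqrt{V(s)}\le\psi_j\le\varphi(s)$.
- If $j$ is low and (A) holds, (17) gives $|D(s)|/\sqrt{V(s)}\le v_k\le\varphi(s)$.
- If $j$ is low and (B) holds, (17) gives $|D(s)|/\sqrt{V(s)}\le(\frac{12}{13}+\frac1{20})\varphi(s)<\varphi(s)$. ∎

### Proof of (b)

Let $u_k=\max(\varphi(r_k),1.3\sqrt{\log k})$. Then $\sum\Psi(u_k)=\infty$. This is clear if $u_k=\varphi(r_k)$ for all large $k$. Otherwise, along a subsequence,
$$\sum_{i\le k}\Psi(u_i)\ge k\,\Psi(1.3\sqrt{\log k})\to\infty.$$
Thus $v_k=u_k+7/u_k$ satisfies the hypotheses of Lemma 6. Let $\mathcal K=\{k:v_k\le2\sqrt{\log k}\}$.

If $k\in\mathcal K$ is large and $j=K(r_k)$, then $\psi_j\le\varphi(r_k)\le2\sqrt{\log k}\le\log j$ by (5). So $j$ is low, and (5) and (14) give $r_k\le s_j\le k^{-2/3}$.

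Let $k<l$ belong to $\mathcal K$, with $k$ large. For $s\in[r_l,r_k]$ we have $\psi_{K(s)}\le\varphi(r_l)\le2\sqrt{\log l}$. So (9) gives $|\log(W/V)|\le k^{-1/2}\log l$ on this interval. By (2),
$$J_{\log W}(r_l,r_k)\ge2(T_l-T_k)-2k^{-1/2}\log l\ge T_l-T_k.$$
The last step uses $T_l-T_k\ge(l-k)/(2\log(l+2))$, with the cases $l\le2k$ and $l>2k$ treated separately.

By (6), $E\xi(r_k)\xi(r_l)\le EU(T_k)U(T_l)$. Slepian's inequality and Lemma 6 now give, for every large $m$,
$$P(\exists k\in\mathcal K,\ k\ge m:\ \xi(r_k)>v_k)\ge P(\exists k\in\mathcal K,\ k\ge m:\ U(T_k)>v_k)=1.$$
Hence a.s. $\xi(r_k)>v_k$ for infinitely many $k\in\mathcal K$.

For such a $k$ and $j=K(r_k)$, we have $\xi(r_k)>1.3\sqrt{\log j}$, so (B) fails. For large $k$, therefore, (A) holds and
$$\frac{D(r_k)}{\sqrt{V(r_k)}}>u_k+\frac7{u_k}-\frac3{\sqrt{\log j}}\ge u_k\ge\varphi(r_k).$$
Replacing $X$ by $-X$ gives the other assertion. ∎

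## 6. Proof of Theorem 1(c)

Let $b_j=\varphi(s_j)\sqrt{V(s_j)}$, which increases to infinity. By Kolmogorov's zero–one law, $\limsup_j|D(s_j)|/b_j$ is a.s. constant. We assume that it is finite and deduce $\Sigma_2<\infty$.

**Step 1: a moment condition.** Let $X_n^*=X_n-X_n'$, where $(X_n')$ is an independent copy of $(X_n)$, and let $D^*$ be the corresponding series. Choose $t\ge1$ with $P(\sup_j|D^*(s_j)|/b_j>t)<1/2$. Put $d_n=\inf_jb_jn^{1/p_j}\ge b_1\sqrt n$.

If $|X_n^*|>td_n$ for some $n$, change the sign of the first such $X_n^*$. This operation preserves the law of the sequence, and it changes some $D^*(s_j)$ by more than $2tb_j$. As in Lévy's inequality, it follows that
$$P(\exists n:|X_n^*|>td_n)\le2P\Big(\sup_j|D^*(s_j)|/b_j>t\Big)<1.$$
By independence, $\sum P(|X_n^*|>td_n)<\infty$. Since
$$P(|X_n^*|>td_n)\ge P(|X|>2td_n)\,P(|X|\le td_n),$$
we also have $\sum P(|X|>2td_n)<\infty$. The inequality $|X|>2td_n$ is equivalent to $n<\sup_j(|X|/(2tb_j))^{p_j}$. Therefore $E\sup_j(|X|/b_j)^{p_j}<\infty$, that is,
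$$E\sup_jw_jq_j<\infty,\qquad w_j:=s_j^{p_j/2}\varphi(s_j)^{-p_j},\quad q_j:=\frac{|X|^{p_j}}{E|X|^{p_j}}.\tag{18}$$
It remains to prove $\sum w_j<\infty$.

**Step 2: the $q_j$ have little overlap.** We have $Eq_j=1$ and $E\sqrt{q_iq_j}=\exp(-J_\Lambda(p_i,p_j))$ for $i<j$.

The indices with $s_{j+1}<s_j/2$ contribute a finite amount to $\sum s_j$, hence to $\sum w_j$. Let $j$ be any other index. In formula (1) for $J_\Lambda$, substitute $p=p(x)$. Use (3) and the bound
$$|p(x)-p(y)|\ge\frac{4|x-y|}{3(1+x)}\qquad(0<x,y\le1/2).$$
This gives
$$J_\Lambda(p_j,p_{j+1})\ge\tfrac23J_{f+\log}(s_{j+1},s_j)\ge\tfrac23\Big(1-\log\tfrac{3}{2\sqrt2}\Big)>\tfrac12.$$

List these remaining indices in increasing order, and split the list into four subsequences by taking every fourth entry. If $j_1<j_2<\cdots$ is one of them, (2) gives $E\sqrt{q_{j_a}q_{j_b}}\le e^{-2|a-b|}$.

For finitely many nonnegative numbers, $\max_ax_a\ge\sum_ax_a-\sum_{a<b}\sqrt{x_ax_b}$. Using also $\sqrt{ww'}\le(w+w')/2$, we obtain for every $m$
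$$E\max_{a\le m}w_{j_a}q_{j_a}\ge\Big(1-\sum_{d\ge1}e^{-2d}\Big)\sum_{a\le m}w_{j_a}\ge\frac12\sum_{a\le m}w_{j_a}.$$
By (18), each of the four subsequences has a finite sum. Hence $\Sigma_2\le\sum w_j<\infty$. This completes the proof of Theorem 1. ∎

## 7. The corollaries and an example

### Proof of Corollary 2

For $|x|\ge e$ we have $|x|^p\le x^2|x|^{-s}\le Cs^{-A}x^2(\log|x|)^{-A}$. Hence $|f(s)|\le C\log(1/s)$. By convexity,
$$s|f'(s)|\le2(f(s/2)-f(s))\le C\log(1/s).$$

Put $t_k=\log(1/r_k)$. By (4), $t_{i+1}-t_i\le C/\sqrt{\log(i+2)}$. It follows that $t_k\le Ck/\sqrt{\log k}$ and $r_i-r_{i+1}\le Cr_{i+1}/\sqrt{\log(i+2)}$. Then (1) gives
$$\frac1{\log(i+2)}\le\frac{r_i-r_{i+1}}4\int_{r_{i+1}}^{r_i}f''(x)\,dx\le\frac C{\sqrt{\log(i+2)}}\int_{r_{i+1}}^{r_i}xf''(x)\,dx.$$
Multiply by $\sqrt{\log(i+2)}$, sum over $i<k$, and integrate by parts:
$$\frac{ck}{\sqrt{\log k}}\le\int_{r_k}^{1/2}xf''(x)\,dx\le C+r_k|f'(r_k)|+f(r_k)\le Ct_k.$$
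Thus $t_k\asymp k/\sqrt{\log k}$. In particular $\Sigma_2\le\sum s_k\le\sum r_k<\infty$ for every $\varphi$.

Also $\#\{k:t_k\le t\}\asymp t\sqrt{\log t}$. Integrating over level sets shows that, for nonincreasing $H\ge0$, the sum $\sum H(t_k)$ and the integral $\int^\infty H(t)\sqrt{\log t}\,dt$ converge together. With $u(t)=\varphi(e^{-t})$, we conclude that $\Sigma_1<\infty$ exactly when the first of the following integrals converges:
$$\int^\infty\frac{\sqrt{\log t}}{u(t)}e^{-u(t)^2/2}\,dt,\qquad\int^\infty e^{-u(t)^2/2}\,dt.$$

These two integrals converge together. If $u(t)\le\sqrt{\log t}$ for arbitrarily large $t$, both diverge by monotonicity of $u$. The set where $u(t)>2\sqrt{\log t}$ contributes a finite amount to both. Where $\sqrt{\log t}<u(t)\le2\sqrt{\log t}$, the integrands are comparable. The second integral is the one in the statement, so Theorem 1(a) and (b) finish the proof. ∎

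### Proof of Corollary 3

Let $\eta(s)=1-M(s)^2$, which is nonnegative and nondecreasing in $s$. Since $1\le s\zeta(1+s)\le1+s$,
$$1+\eta(s)\le\zeta(1+s)/V(s)\le1+C(\eta(s)+s).\tag{19}$$
Write $T(x)=E[X^2;|X|>x]$. We have $\eta(s)\asymp1-M(s)^p=E[X^2-|X|^p]$. The event $|X|\le1$ contributes $O(s)$ to this expectation. On $|X|>1$ the integrand is $X^2(1-|X|^{-ps})$. Hence
$$cT(e^{1/s})-Cs\le\eta(s)\le C\big(\sqrt s+T(e^{1/\sqrt s})\big).$$
The stated moment condition is therefore equivalent to $\eta(s)=O(1/\log_2(1/s))$.

*Sufficiency.* The convergence half of the test follows from $\zeta(1+s)\ge V(s)$. Suppose the integral for $\varphi$ diverges. By (19), there is $C_0$ such that $\zeta(1+s)/V(s)\le1+C_0/\log_2(1/s)$ for small $s$. Two applications of Corollary 2 show that a.s.
$$D>\sqrt{V(\varphi^2+4C_0)}\ \text{ i.o.},\qquad D\le2\sqrt{V\log_2(1/s)}\ \text{ for all small }s.$$
Where both inequalities hold, $\varphi^2\le4\log_2(1/s)$, and so $\zeta(1+s)\varphi^2\le V(\varphi^2+4C_0)$. Thus $D>\sqrt{\zeta(1+s)}\,\varphi$ i.o.

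*Necessity.* If the condition fails, choose $y_1\ge e$ and $y_k\ge2y_{k-1}$ with $\eta(e^{-y_k})\log y_k\ge k$. For $\log(1/s)\in(y_{k-1},y_k]$, set
$$\varphi(s)^2=2\log y_k,\qquad\tilde\varphi(s)^2=2\log y_k+2k.$$
The integral for $\varphi$ diverges, since each of these intervals contributes at least $1/2$. The integral for $\tilde\varphi$ converges, since the $k$th interval contributes at most $e^{-k}$. By (19), $\zeta(1+s)\varphi^2\ge V\tilde\varphi^2$. Corollary 2 gives a.s. $|D|\le\sqrt{\zeta(1+s)}\,\varphi$ for all small $s$. So the test fails for $\varphi$. ∎

### Proof of Corollary 4

Take $\varphi=\max(1,a\sqrt{2\log K})$ with $a>0$. By (5), $\Sigma_1$ converges for $a>1$ and diverges for $a<1$.

The series $\Sigma_2$ converges exactly when $\sum s_j(\log j)^{-p_j/2}$ does. Since $p_j\le2$, this implies $\sum s_j/\log j<\infty$. Conversely, if $\sum s_j/\log j<\infty$, monotonicity gives $s_j\le C(\log j)/j$. Then $(\log j)^{-p_j/2}\sim1/\log j$, so $\Sigma_2<\infty$. Now apply Theorem 1. ∎

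### Example

Fix $\beta>0$. Let $Y$ be the sum of a Poisson$(2^{-\beta})$ number of independent Gamma variables of shape $\beta$ and rate $2$. Let $X=\pm e^Y$, with an independent fair sign. Then (H) holds, and
$$\Lambda(p)=(2-p)^{-\beta}-2^{-\beta}.$$
As $s\downarrow0$, we have $f(s)\asymp s^{-\beta}$ and, by (3), $f''(s)\asymp s^{-\beta-2}$.

By (1), $J_f(s/2,s)\to\infty$, so $s_{j+1}\ge s_j/2$ for large $j$. Then (1) gives $(s_j-s_{j+1})^2s_j^{-\beta-2}\asymp1$, that is, $s_{j+1}^{-\beta/2}-s_j^{-\beta/2}\asymp1$. Therefore $s_j\asymp j^{-2/\beta}$ and $\log K(s)\sim\frac12\log_2V(s)$. Corollary 4 yields, almost surely,
$$\limsup_{s\downarrow0}\frac{|D(s)|}{\sqrt{2V(s)\log_2V(s)}}=\begin{cases}1/\sqrt2,&0<\beta<2,\\ \infty,&\beta\ge2.\end{cases}$$
So both cases of Corollary 4 occur. The example also shows that $\log K$ cannot in general be replaced by $\log_2V$, and that $\Sigma_2$ cannot be omitted from Theorem 1.
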